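# The Bergeron–Falbel–Guilloux boundary formula by adding up areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Falbel and Guilloux proved that the Dehn invariant $\delta\beta(K)$ of a complex of flag tetrahedra depends only on boundary data. We give a short elementary proof. The vertex links are tiled by hexagons and caps, and each tile has a signed area. The four hexagons of a tetrahedron $T$ have total area $3\delta\beta(T)$, and the caps at the two ends of an edge have opposite areas. Hence $3\delta\beta(K)$ is the total area of the links, which we compute by cutting them open. This also gives an explicit formula when some links are annuli.

## 1. Previous results and what is new

The theorem in question is [BFG, Theorem 5.14]; we use the numbering of the arXiv version. It extends to $\mathrm{PGL}(3)$ results of Neumann–Zagier [NZ], Neumann [N] and Kabaya [K] for $\mathrm{PGL}(2)$.

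The proof in [BFG, §§6–9] follows Neumann. It encodes the gluing equations in a symplectic chain complex and maps this complex to and from two dual cell decompositions of the links. It evaluates the composite map with Neumann's lemma on contributions near to and far from a cusp, and then counts dimensions. Annular links need a further non-degeneracy argument and a second dimension count.

Garoufalidis–Zickert [GZ] and Guilloux [G] extended this method to $\mathrm{PGL}(n)$. From those symplectic results Zickert [Z] deduced the formula for torus boundary, which had been stated in [DGG]. For $\mathrm{PGL}(2)$, Dimofte and van der Veen [DV] gave a topological proof using the homology of branched double covers.

This paper contributes two things.

* **A direct proof of all parts of the theorem.** It uses no symplectic chain complex, duality, dimension count or covering surface, and it quotes no result from these papers. The new steps are Lemmas 2 and 3.
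* **An explicit formula in the general case**, formula (3) below. In [BFG] it is remarked that a formula could be extracted from the proof, but none is given.

The coordinates are those of Fock–Goncharov [FG] and [BFG]. Lemma 1 is a form of [BFG, Lemma 4.3], which goes back to [FG] and [FW], as does the idea of the unipotent case. We reprove both. Our hexagons are faces of the doubly truncated simplices of [GGZ]. The final cutting argument is the classical one behind Riemann's bilinear relations.

## 2. Definitions and statement

**Coefficients.** Let $\mathbb F$ be a field. Put $U=\mathbb F^\times\otimes\mathbb Z[\frac12]$ and $\Lambda=U\wedge U$. We invert $2$ as [BFG] do, and this cannot be avoided (Remark 3). The group $\mathbb C^\times\wedge\mathbb C^\times$ is a $\mathbb Q$-vector space, so for $\mathbb F=\mathbb C$ it equals $\Lambda$.

**Tetrahedra.** An *affine flag* is a pair $(x,f)$ of a nonzero vector and a nonzero linear form on $\mathbb F^3$ with $f(x)=0$. A *flag* is such a pair up to rescaling $x$ and $f$. For four affine flags $(x_i,f_i)$ and distinct indices, put
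$$a_{ij}=f_i(x_j),\qquad a_{ijk}=\det(x_i,x_j,x_k).$$
The quadruple is *generic* if these numbers are all nonzero.

Unless stated otherwise, **$(i,j,k,l)$ is an even permutation of $(1,2,3,4)$**. The twelve oriented edges and four faces of a tetrahedron $T$ with a generic quadruple have coordinates
$$z_{ij}=\frac{a_{ik}\,a_{ijl}}{a_{il}\,a_{ijk}},\qquad z_{ijk}=\frac{a_{ij}\,a_{jk}\,a_{ki}}{a_{ik}\,a_{ji}\,a_{kj}},\tag{1}$$
which depend only on the flags. In the pre-Bloch group, $\beta(T)=[z_{12}]+[z_{21}]+[z_{34}]+[z_{43}]$. We need only its image in $\Lambda$ under $\delta[z]=z\wedge(1-z)$.

**Complexes.** Let $K$ consist of finitely many ordered tetrahedra, with some pairs of faces glued by orientation-reversing simplicial maps, so that the complement of the vertices is an oriented 3-manifold. The unglued faces form a surface $\Sigma$. We orient the vertex links as parts of the boundary of the manifold obtained by truncating the vertices.

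Give each tetrahedron a generic quadruple of flags. For an oriented edge or a face $\mu$ of $K$, let $Z_\mu$ be the product of the coordinates (1) of all the oriented edges or faces of tetrahedra identified with $\mu$. The flags form a *decoration* if the edge and face conditions hold:
$$Z_\mu=1\quad\text{whenever }\mu\not\subset\Sigma .$$
The remaining products are the boundary coordinates $z_\Sigma=(Z_\mu)_{\mu\subset\Sigma}$. Put $\beta(K)=\sum_T\beta(T)$.

**Unipotent decorations.** A decoration is *unipotent* if it comes from affine flags whose $a$-coordinates agree on glued faces.

For each face $\Delta=ijk$ of $\Sigma$, draw the arrows
$$ij\to\Delta\to ik\to ij$$
and their images under cyclic permutation of $i,j,k$. Let $\varepsilon_{\mu\nu}$ be the number of arrows $\mu\to\nu$ minus the number of arrows $\nu\to\mu$. This is the matrix of the Fock–Goncharov form $\Omega^2_\Sigma$.

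For a unipotent decoration, $z_\Sigma$ is the image of $(a_\mu)_{\mu\subset\Sigma}$ under $v\mapsto\Omega_\Sigma^2(v,\cdot)$, as we check in §3. The form $\Omega^*_\Sigma$ of [BFG] is the form on the image of this map whose pullback is $\Omega^2_\Sigma$. Thus, by definition,
$$z_\Sigma\wedge_{\Omega^*_\Sigma}z_\Sigma=\sum_{\mu,\nu\subset\Sigma}\varepsilon_{\mu\nu}\,a_\mu\wedge a_\nu .\tag{2}$$

**Holonomy.** Each ordered triple $ijk$ of vertices of $T$, of either parity, determines a projective frame. In this frame
$$x_i=[1:0:0],\quad \ker f_i\cap\ker f_j=[0:1:0],\quad x_j=[0:0:1],\quad x_k=[1:-1:1].$$
Mark a point $ijk$ on the link triangle of $i$, in the face $ijk$ and near the edge $ij$. The six marked points of this triangle span a hexagon $H_i$. The orientation of the link is counterclockwise in the picture.

```
                 ij
                /  \
             ijl----ijk
             /        \
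          ilj   H_i    ikj
          /  \        /  \
        il---ilk----ikl---ik
```

The holonomy of a path along sides of hexagons is the product of the successive changes of coordinates. It is upper triangular, and we scale it to have diagonal $(1/X^*,1,X)$.

On each torus link choose loops $\mathbf a_s,\mathbf b_s$ with intersection number $1$. On each annular link choose a loop $\mathbf c_r$ and a path $\mathbf d_r$ joining marked points on the two boundary circles, again with intersection number $1$. Denote their pairs $(X,X^*)$ by $(A_s,A_s^*)$, $(B_s,B_s^*)$, $(C_r,C_r^*)$ and $(D_r,D_r^*)$.

**Area.** Write $U$ additively. For $u,v\in U^2$ put
$$\langle u,v\rangle=(2u_1+u_2)\wedge v_1+(u_1+2u_2)\wedge v_2,\qquad \bar u=(u_2,u_1).$$
This pairing is alternating, and $\langle\bar u,\bar v\rangle=\langle u,v\rangle$. The *area* of a sequence in $U^2$ is
$$S(e_1,\dots,e_n)=\tfrac12\sum_{m<m'}\langle e_m,e_{m'}\rangle .$$

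Follow each boundary circle of the $r$-th annulus in its boundary orientation, starting at the endpoint of $\mathbf d_r$ that lies on it. Record $(0,Z_\Delta)$ on passing between the two marked points in a face $\Delta$. Record $(Z_{ij},Z_{ji})$ on crossing an edge $ij$ near its end $i$. Let $S_r$ and $S_r'$ be the areas of the two resulting sequences. They are explicit functions of $z_\Sigma$.

**Theorem.** *Let $K$ be a decorated complex whose links are tori or annuli. Then, in $\Lambda$,*
$$3\,\delta\beta(K)=\sum_s\big\langle(A_s,A_s^*),(B_s,B_s^*)\big\rangle+\sum_r\Big(\big\langle(C_r,C_r^*),(D_r,D_r^*)\big\rangle+S_r+S'_r\Big).\tag{3}$$
*Moreover:*

*(i) If the decoration is unipotent, then $2\,\delta\beta(K)=z_\Sigma\wedge_{\Omega^*_\Sigma}z_\Sigma$.*

*(ii) If $\Sigma=\emptyset$, then*
$$3\,\delta\beta(K)=\sum_s\big(2A_s\wedge B_s+2A_s^*\wedge B_s^*+A_s^*\wedge B_s+A_s\wedge B_s^*\big).$$

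Parts (i) and (ii) are the two formulas of [BFG, Theorem 5.14]. Its remaining assertion is that $\delta\beta(K)$ depends only on $z_\Sigma$ and the holonomy elements. This is proved there for $\mathbb F=\mathbb C$ (see the start of [BFG, §9]), and it follows from (3) on dividing by $3$. It follows equally for any field for which $\Lambda$ has no $3$-torsion. Over an arbitrary field, (3) determines $\delta\beta(K)$ up to an element killed by $3$.

Part (ii) is a special case of (3). We prove (i) in §3 and (3) in §4.

## 3. One tetrahedron, and the unipotent case

Applying $f_i$ to Cramer's relation $a_{jkl}x_i-a_{ikl}x_j+a_{ijl}x_k-a_{ijk}x_l=0$ gives
$$a_{ik}a_{ijl}=a_{ij}a_{ikl}+a_{il}a_{ijk}.$$
By (1), this says that $1-z_{ij}=1/z_{ik}$. Hence $\delta[z_{ij}]=z_{ik}\wedge z_{ij}$.

We shall not use addition in $\mathbb F$ on coordinates again. **From now on, sums of coordinates are taken in $U$.** The element $-1\in\mathbb F^\times$ is zero in $U$, so $a_{ijk}$ is symmetric in its indices. We also write it $a_{\hat l}$.

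**Lemma 1.** *We have $2\,\delta\beta(T)=\sum_\mu z_\mu\wedge a_\mu$, where $\mu$ runs over the twelve oriented edges and four faces of $T$.*

*Proof.* Fix $i$ and put $y_m=a_{im}+a_{\hat m}$ for $m\ne i$. By (1),
$$z_{ij}=y_k-y_l,\qquad z_{ik}=y_l-y_j,\qquad z_{il}=y_j-y_k .$$
These sum to zero, so
$$\sum_{m\neq i}z_{im}\wedge(a_{im}+a_{\hat m})=z_{ij}\wedge(y_j-y_l)+z_{ik}\wedge(y_k-y_l)=2\,z_{ik}\wedge z_{ij}=2\,\delta[z_{ij}].$$
Now sum over $i$. The coefficient of $a_{\hat l}$ is $z_{il}+z_{jl}+z_{kl}$. It equals $z_{ijk}$, as one sees by summing $z_{il}=a_{ij}-a_{ik}+a_{\hat\jmath}-a_{\hat k}$ over the cyclic permutations of $i,j,k$. ∎

*Proof of (i).* For a unipotent decoration, $a_\mu\in U$ depends only on the oriented edge or face $\mu$ of $K$. Lemma 1 and the edge and face conditions give
$$2\,\delta\beta(K)=\sum_{\nu\subset\Sigma}Z_\nu\wedge a_\nu .$$
In view of (2), it remains to check that $Z_\nu=\sum_\mu\varepsilon_{\mu\nu}a_\mu$. For a face, this is (1).

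For an edge $ij$ of $\Sigma$, the tetrahedra around it form a chain in which the face $ijl$ of each is glued to the face $ijk$ of the next. The terms $z_{ij}=(a_{ik}-a_{ijk})-(a_{il}-a_{ijl})$ therefore telescope to
$$Z_{ij}=a_{ik}-a_\Delta+a_{\Delta'}-a_{il},$$
where $\Delta=ijk$ and $\Delta'=ilj$ are the unglued faces of the first and last tetrahedra. The arrows at $ij$ are $ik\to ij\to\Delta$ and $\Delta'\to ij\to il$, so this is the required sum. ∎

## 4. Proof of formula (3)

### 4.1. Labelling the links

For an upper triangular matrix with diagonal $(t_1,t_2,t_3)$, let $\chi\in U^2$ be the class of $(t_3/t_2,\,t_2/t_1)$. The map $\chi$ is a homomorphism, it kills scalars, and it sends a holonomy matrix to its pair $(X,X^*)$. Label each oriented side of a hexagon by the value of $\chi$ on its change of coordinates.

To compute the labels, note that the coordinate functions of the frame $ijk$, of either parity, are
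$$\frac{f_j}{a_{jk}},\qquad-\frac{\det(x_i,x_j,\cdot)}{a_{ijk}},\qquad\frac{f_i}{a_{ik}} .$$
Choose a basis $(x_i,x',x'')$ with $\det(x_i,x',\cdot)=f_i$ and $f_i(x'')=1$, and use it for all six frames at $i$. In this basis the three forms are the rows of an upper triangular matrix with diagonal $(a_{ji}/a_{jk},\ a_{ij}/a_{ijk},\ 1/a_{ik})$. The value of $\chi$ on this matrix is
$$p_{ijk}=\big(a_{ijk}-a_{ij}-a_{ik},\ \ a_{ij}+a_{jk}-a_{ji}-a_{ijk}\big).\tag{4}$$
So the label of a side of $H_i$ is the value of $p$ at its end minus the value at its start.

By (1) and (4), the oriented boundary of $H_i$ has three sides of each of the following kinds:
$$\begin{aligned}&\textit{corner sides}&&ijk\to ijl,&&\text{with label }(z_{ij},z_{ji}),\\&\textit{face sides}&&ikj\to ijk,&&\text{with label }(0,z_{ijk}).\end{aligned}\tag{5}$$
Reversing a side negates its label. Two hexagons sharing a face side traverse it in opposite directions, so their labels are consistent by the face condition.

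The rest of the links consists of one disc at each end of each edge of $K$. We call these discs *caps*. At an interior edge, a cap is bounded by corner sides, whose labels sum to zero by the edge conditions. At an edge $ij$ of $\Sigma$, the cap at the end $i$ has one further side, which lies on the boundary of the link. Give that side the label $(Z_{ij},Z_{ji})$ in the boundary orientation. A cap traverses its corner sides against the direction in (5), so its labels again sum to zero.

The links are now tiled by hexagons and caps, and *the labels around each tile sum to zero*.

For a path $\gamma$ along sides, let $h(\gamma)$ be the sum of its labels and $S(\gamma)$ the area of its sequence of labels. Then $h(\gamma)$ is unchanged by homotopies fixing the endpoints, and by free homotopies if $\gamma$ is a loop. By construction $h(\mathbf a_s)=(A_s,A_s^*)$, and likewise for $\mathbf b_s,\mathbf c_r,\mathbf d_r$. The two boundary circles of the $r$-th annulus, based at the ends of $\mathbf d_r$, have areas $S_r$ and $S'_r$.

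### 4.2. Areas of the tiles

We use three elementary properties of area.

**(A)** Reversing the order of a sequence negates its area. Replacing every term $e$ by $-e$, or every term $e$ by $\bar e$, preserves it. In particular $S(\gamma^{-1})=-S(\gamma)$.

**(B)** For a concatenation of paths,
$$S(\gamma_1\cdots\gamma_n)=\sum_m S(\gamma_m)+S\big(h(\gamma_1),\dots,h(\gamma_n)\big).$$

**(C)** If $e_m=p_m-p_{m-1}$ and $p_n=p_0$, then
$$2S(e_1,\dots,e_n)=\sum_m\langle p_{m-1},p_m\rangle,\qquad\text{and}\qquad\langle p_{m-1},p_m\rangle=\langle p_{m-1},e_m\rangle=\langle p_m,e_m\rangle .$$

Properties (A) and (B) are immediate from the definition. For the shoelace formula (C), substitute $p_{m-1}=p_0+e_1+\dots+e_{m-1}$ in $\sum\langle p_{m-1},e_m\rangle$ and use $\sum e_m=0$.

By (C), the area of the oriented boundary of a tile does not depend on the starting vertex. We call it the area of the tile.

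**Lemma 2.** *The four hexagons of a tetrahedron $T$ have total area $3\,\delta\beta(T)$.*

*Proof.* We compute twice the total area by (C), using the values (4) and grouping the sides by the edges and faces of $T$.

The edge $\{i,j\}$ has two corner sides, $ijk\to ijl$ and $jil\to jik$. Their labels are $e=(z_{ij},z_{ji})$ and $\bar e$. By (4),
$$p_{ijk}+\overline{p_{jik}}=(a_{ji}-2a_{ij},\ a_{ij}-2a_{ji}).$$
So these two sides contribute
$$\langle p_{ijk},e\rangle+\langle p_{jik},\bar e\rangle=\langle p_{ijk}+\overline{p_{jik}},\,e\rangle=3\,z_{ij}\wedge a_{ij}+3\,z_{ji}\wedge a_{ji}.$$

The face $ijk$ has three face sides, each with label $(0,z_{ijk})$. They end at $ijk$, $jki$ and $kij$. Put $P=a_{ij}+a_{jk}+a_{ki}$ and $Q=a_{ik}+a_{ji}+a_{kj}$, so that $z_{ijk}=P-Q$. By (4),
$$p_{ijk}+p_{jki}+p_{kij}=(3a_{ijk}-P-Q,\ \ 2P-Q-3a_{ijk}).$$
So these three sides contribute
$$(3P-3Q-3a_{ijk})\wedge z_{ijk}=3\,z_{ijk}\wedge a_{ijk}.$$

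Twice the total area is therefore $3\sum_\mu z_\mu\wedge a_\mu$, which is $6\,\delta\beta(T)$ by Lemma 1. ∎

**Lemma 3.** *The caps at the two ends of an edge of $K$ have opposite areas.*

*Proof.* Consider a tetrahedron around the edge $ij$. By (5), its corner side at the end $i$ runs from the face $ijk$ to the face $ijl$, with label $e=(z_{ij},z_{ji})$. Its corner side at the end $j$ runs from the face $ijl$ to the face $ijk$, with label $\bar e$. For an edge of $\Sigma$, the labels of the two further sides are also exchanged by the bar.

Thus if one cap reads $e_1,\dots,e_n$, the other reads $\bar e_n,\dots,\bar e_1$. Apply (A). ∎

Define the area of a link to be the sum of the areas of its tiles. Lemmas 2 and 3 give
$$3\,\delta\beta(K)=\sum_{\text{links }L}\operatorname{Area}(L).\tag{6}$$

### 4.3. The area of a link

**Lemma 4.** *Let a disc $R$ be tiled by polygons, with labels summing to zero around each tile. Then the total area of the tiles is $S(\partial R)$.*

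*Proof.* Since $R$ is simply connected, the labels are the differences of a single function $p$ on its vertices. Compute every area by (C) with this $p$. Each interior side is traversed once in each direction, and its two contributions cancel. The boundary sides give $S(\partial R)$. ∎

After a homotopy, $\mathbf a_s$ and $\mathbf b_s$ are simple loops meeting once. After a homotopy fixing its endpoints, $\mathbf d_r$ is a simple arc. We can refine the tiling so that these curves run along sides. To do so, put them in general position and add them one segment at a time, using two operations:

* Divide a side with label $e$ into two sides with labels $e$ and $0$.
* Divide a tile in two, and label the new side so that the labels around both halves sum to zero.

Neither operation changes $h$ or the total area. For the area under the second operation, this is Lemma 4.

Cut each link along its curves to obtain a disc. Its boundary will consist of four paths on which $h$ takes values of the form $u,v,-u,-v$. Directly from the definition,
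$$S(u,v,-u,-v)=\langle u,v\rangle .$$

For a torus, the boundary is $\mathbf a_s\mathbf b_s\mathbf a_s^{-1}\mathbf b_s^{-1}$. Lemma 4, (A) and (B) give
$$\operatorname{Area}(L)=\langle h(\mathbf a_s),h(\mathbf b_s)\rangle .$$

For an annulus, the boundary is $\gamma\,\mathbf d_r\,\gamma'\,\mathbf d_r^{-1}$, where $\gamma$ and $\gamma'$ are the oriented boundary circles based at the start and the end of $\mathbf d_r$. Since $\mathbf c_r\cdot\mathbf d_r=1$, we have $h(\gamma)=h(\mathbf c_r)=-h(\gamma')$. In the same way,
$$\operatorname{Area}(L)=\langle h(\mathbf c_r),h(\mathbf d_r)\rangle+S_r+S_r' .$$

Substituting these values in (6) gives (3). The theorem is proved. ∎

## 5. Remarks

These remarks are not used in the proof.

**1. Other links.** The proof of (6) makes no assumption on the topology of the links. By the same cutting argument, a disc link contributes the area of its boundary. A closed link of genus $g$, with standard generators $\mathbf a_m,\mathbf b_m$, contributes $\sum_{m=1}^g\langle h(\mathbf a_m),h(\mathbf b_m)\rangle$.

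**2. The bilinear version.** Let $U$ be any $\mathbb Z[\frac12]$-module. Suppose that elements $z_{ij},z_{ijk}\in U$ satisfy the edge and face conditions and the linear relations
$$z_{ij}+z_{ik}+z_{il}=0,\qquad z_{ijk}=z_{il}+z_{jl}+z_{kl}.$$
In each tetrahedron we can solve $z_{ij}=a_{ik}-a_{il}$ and set $a_{ijk}=0$. Then (1) holds in additive form. With the labels defined by (5), the same proof gives (3) with $\sum_T\sum_i z_{ik}\wedge z_{ij}$ in place of $\delta\beta(K)$.

For $U=\mathbb Q^2$ we have $\Lambda=\mathbb Q$, and this is an identity of skew forms on the solutions of the linearized gluing equations. It says that the Neumann–Zagier form is pulled back from the boundary, which is the refinement of the theorem given in [BFG, §7].

**3. Why $2$ is inverted.** Part (ii) can fail in $\mathbb F^\times\wedge\mathbb F^\times$ itself, defined as in [BFG] by bilinearity and $x\wedge y=-y\wedge x$. Take the decoration of the figure-eight knot complement over $\mathbb Q(\sqrt{-7})$ in [BFG, §10] whose first tetrahedron has
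$$z_{12}=\tfrac{5-\sqrt{-7}}4,\qquad z_{21}=\tfrac{3-\sqrt{-7}}8,\qquad z_{34}=\tfrac{5+\sqrt{-7}}4,\qquad z_{43}=\tfrac{3+\sqrt{-7}}8 .$$
The product of these four numbers is $1/2$. An even renumbering of this tetrahedron replaces each of them, say $z$, by $1-1/z$, and it leaves the holonomy unchanged.

Let $v$ be a valuation above $2$, so that $v(2)=1$. Under the homomorphism $x\wedge y\mapsto v(x)v(y)\bmod 2$, the renumbering changes the image of $3\,\delta\beta(K)$ by $\sum v(z)=v(1/2)$, which is odd. So the integral form of (ii) fails for at least one of the two numberings.
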